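\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\begin{document}
\title{\Large\bf $X(1835)$ and $\eta(1760)$ as overlapping resonances:\\
a test of the $3\,^1S_0$ nonet for arbitrary mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $X(1835)$ and $\eta(1760)$ are commonly grouped with the $\pi(1800)$ and
$K(1830)$ in the $3\,^1S_0$ nonet, on the basis of calculations in which each
isoscalar decays as an isolated state. Their widths are, however, two to three
times their mass difference. We treat them exactly as the two poles of a
constant complex mass matrix, and obtain an inequality between the poles and the
$n\bar n$, $s\bar s$ decay widths which contains neither the mixing angle, the
annihilation strength nor the kaon mass. With the central BESIII values for the
broad $X(1835)$, it requires in any decay model that the ratio $R$ of the
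nonstrange width of the $n\bar n$ state to the total width of the $s\bar s$ state
be at most about $1.5$. The standard $^3P_0$ model gives $R>3$ for every
pair-creation strength and every oscillator parameter from $0.30$ to $0.50$ GeV,
so no mixing can reconcile it with this nonet. Additional decay modes can restore
the inequality, but with the standard nonstrange widths they limit
$M^2_{s\bar s}-M^2_{n\bar n}$ to $0.25$ GeV$^2$, about half of its usual value.
\end{abstract}

\section{Introduction}

The $X(1835)$ was discovered by the BES Collaboration in
$J/\psi\to\gamma\pi^+\pi^-\eta'$, with a width of $(67.7\pm20.3\pm7.7)$
MeV~\cite{bes05}. Larger data samples have shown the signal to be much broader.
BESIII obtained $\Gamma=(190\pm9^{+38}_{-36})$ MeV in the same
reaction~\cite{bes11}, and $\Gamma=(192^{+20+62}_{-17-43})$ MeV together with
$J^{PC}=0^{-+}$ in $J/\psi\to\gamma K_SK_S\eta$~\cite{bes15}. A later fit of the
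$\pi^+\pi^-\eta'$ spectrum, including a second narrow resonance near the
$p\bar p$ threshold, gave $\Gamma=(245.2\pm13.1^{+4.6}_{-9.6})$
MeV~\cite{bes16}. In this paper $X(1835)$ denotes this broad state.

The $\eta(1760)$ has been seen in $J/\psi\to\gamma\omega\omega$~\cite{bes06} and
in $\gamma\gamma\to\pi^+\pi^-\eta'$~\cite{belle}. Its average mass and width are
$(1751\pm15)$ MeV and $(240\pm30)$ MeV~\cite{pdg}.

Huang and Zhu interpreted the $X(1835)$ as the second radial excitation of the
$\eta'$~\cite{hz}. Li and Ma placed it in one $3\,^1S_0$ nonet with the
$\eta(1760)$, $\pi(1800)$ and $K(1830)$~\cite{lima}. They derived a mixing angle
of $-0.24$ radians from the nonet mass matrix, and found that the $^3P_0$ widths
at this angle matched the data of 2008. For the larger $X(1835)$ width, Liu, Ding
and Yan left the angle free. They found no solution for a narrow $\eta(1760)$,
but found the windows $-31^\circ$ to $-24^\circ$ and $30^\circ$ to $40^\circ$ for
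the broad one~\cite{ldy}. Yu et al.\ supported the same nonet with the angle
fixed at $39.3^\circ$ and the wave function radii adjusted~\cite{yu}. The pairing
of the two isoscalars has since served as a basis for classifying the higher
pseudoscalars~\cite{wang,peng}, although other interpretations continue to be
proposed~\cite{km,sr}.

The calculations of Refs.~\cite{lima,ldy,yu} rotate the flavor states by a real
angle and then let each state decay by itself. This is first-order perturbation
theory in the widths, which is not justified for two states $80$ MeV apart and
about $200$ MeV wide. The appropriate tool, a complex mass matrix with a positive
decay part, is familiar from neutral kaons~\cite{lw}, from the general two-level
problem~\cite{brentano} and from scalar mesons~\cite{torn}. Majewski has derived
nonet sum rules for complex masses, in a scheme where the mixing angle remains
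real and independent of the widths~\cite{maj}.

The aim of this work is to test the nonet for all mixings at once, without
expanding in the widths. The main result is the inequality (\ref{main}), which to
our knowledge is new, together with its consequences for this nonet.

The paper is arranged as follows. Section 2 derives the constraints that hold in
any decay model. Section 3 gives the $^3P_0$ widths of the $n\bar n$ and
$s\bar s$ states. Section 4 compares both with the data, and section 5 contains
the conclusions. Two longer derivations are placed in the appendices.

\section{The complex mass matrix}

We use the basis $n\bar n=(u\bar u+d\bar d)/\sqrt2$, $s\bar s$ and the nonet mass
matrix of Ref.~\cite{lima},
\begin{equation}
M^2=\begin{pmatrix}M_{n\bar n}^2+2A&\sqrt2AX\\
\sqrt2AX&M_{n\bar n}^2+\delta+AX^2\end{pmatrix},
\qquad \delta\equiv M^2_{s\bar s}-M^2_{n\bar n}.
\label{mass}
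\end{equation}
Here $A$ is the annihilation strength and $X=m_u/m_s$ measures its $SU(3)$
breaking. We write
\begin{equation}
t=\tan\theta=X/\sqrt2,\qquad a=(2+X^2)A .
\end{equation}
For a given $X\ne0$, every real symmetric matrix has the form (\ref{mass}). The
physical assumption of the nonet scheme is that $M_{n\bar n}$ equals the mass of
the isovector member. We leave $A$ and $\delta$ arbitrary in size and sign.

The decays are described by the matrix
\begin{equation}
\Sigma_{ij}=\sqrt{s_0}\,\Gamma_{ij},\qquad
\Gamma_{ij}=\sum_c g^c_ig^c_j,\qquad i,j=n,s,
\label{sigma}
\end{equation}
where $g^c_i$ is the real amplitude of the flavor state $i$ for the channel $c$,
normalized so that its square is the partial width. Thus $\Sigma$ is real,
symmetric and positive semidefinite. We take it to be constant and evaluate it at
an energy $\sqrt{s_0}$ midway between the two states. Its energy dependence is
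considered in section 4. The physical states are the eigenvalues
\begin{equation}
s_k=m_k^2-iw_k,\qquad w_k=m_k\Gamma_k,
\end{equation}
of ${\cal M}=M^2-i\Sigma$, with $k=1$ for the $\eta(1760)$ and $k=2$ for the
$X(1835)$. The data enter through
\begin{equation}
\Delta=m_2^2-m_1^2,\quad W=w_1+w_2,\quad \epsilon=w_1-w_2,\quad
b=2M^2_{n\bar n}-m_1^2-m_2^2 .
\end{equation}

The eigenvalues of a $2\times2$ matrix are fixed by its trace and its
discriminant. The trace gives
\begin{equation}
a+\delta=-b,\qquad \Sigma_{nn}+\Sigma_{ss}=W .
\label{trace}
\end{equation}
The discriminant gives $z_1^2+z_2^2=(s_2-s_1)^2=(\Delta+i\epsilon)^2$, where
\begin{align}
z_1&={\cal M}_{ss}-{\cal M}_{nn}=\delta-a\cos2\theta+i(\Sigma_{nn}-\Sigma_{ss}),\\
z_2&=-2{\cal M}_{ns}=-a\sin2\theta+2i\Sigma_{ns}.
\end{align}
The sum $z_1^2+z_2^2$ is unchanged by a rotation of $(z_1,z_2)$. Rotating by
$\theta$ and using (\ref{trace}), we have
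\begin{align}
z_\parallel&=z_1\cos\theta+z_2\sin\theta=(2\delta+b)\cos\theta+iG,\\
z_\perp&=-z_1\sin\theta+z_2\cos\theta=b\sin\theta+iH,
\end{align}
with
\begin{align}
G&=(\Sigma_{nn}-\Sigma_{ss})\cos\theta+2\Sigma_{ns}\sin\theta,\\
H&=-(\Sigma_{nn}-\Sigma_{ss})\sin\theta+2\Sigma_{ns}\cos\theta .
\end{align}
This rotation is chosen because both unknowns, $A$ and $\delta$, disappear from
$z_\perp$. The discriminant condition now reads
\begin{equation}
\left[(2\delta+b)\cos\theta+iG\right]^2=(\Delta+i\epsilon)^2+(H-ib\sin\theta)^2 .
\label{master}
\end{equation}

Any complex number obeys $2({\rm Im}\,z)^2=|z^2|-{\rm Re}\,z^2$. We apply this to
$z_\parallel$ and use the triangle inequality on the right side of
(\ref{master}):
\begin{equation}
2G^2\le(\Delta^2+\epsilon^2+H^2+b^2\sin^2\theta)
-(\Delta^2-\epsilon^2+H^2-b^2\sin^2\theta).
\end{equation}
The terms $\Delta^2$ and $H^2$ cancel, and we arrive at
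\begin{equation}
\boxed{\;
\frac{\left|(\Gamma_{nn}-\Gamma_{ss})\cos\theta+2\Gamma_{ns}\sin\theta\right|}
{\Gamma_{nn}+\Gamma_{ss}}\;\le\;
\alpha\equiv\frac{\sqrt{\epsilon^2+b^2\sin^2\theta}}{W}\;}
\label{main}
\end{equation}
The left side depends only on ratios of decay amplitudes of the unmixed states.
Apart from $\theta$, the right side contains only measured masses and widths.
Equality holds in (\ref{main}) when $H=-\Delta\,b\sin\theta/\epsilon$. For the
data used below this value is compatible with $\Sigma\ge0$, so the bound cannot
be lowered without further input. We now draw three consequences, assuming
$\alpha<\cos\theta$.

First, the $s\bar s$ state cannot be narrow. Put $\Sigma_{ss}=W\sin^2\chi$ with
$0\le\chi\le\pi/2$. Positivity gives $2|\Sigma_{ns}|\le W\sin2\chi$, and hence
$G\ge W\cos(2\chi+\theta)$. By (\ref{main}), $2\chi+\theta\ge\arccos\alpha$, that
is,
\begin{equation}
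\Gamma_{ss}\ge\Gamma_{ss}^{\min}=\frac{W}{\sqrt{s_0}}\,
\sin^2\frac{\arccos\alpha-\theta}{2}.
\label{ssmin}
\end{equation}

Second, the nonstrange decays of the $n\bar n$ state cannot be too strong. By the
OZI rule, the $s\bar s$ state does not couple to $\rho\rho$, $\omega\omega$,
$a_2(1320)\pi$ or $a_0(1450)\pi$. Let $\Gamma_N$ be the width of the $n\bar n$
state into these four channels, and define
\begin{equation}
R=\Gamma_N/\Gamma_{ss}.
\end{equation}
The other channels in (\ref{sigma}), whatever they are, form a positive
semidefinite matrix by themselves. Therefore
\begin{equation}
\Sigma_{ns}^2\le\Sigma_{ss}\left(\Sigma_{nn}-\sqrt{s_0}\,\Gamma_N\right)
=\Sigma_{ss}\left[W-(1+R)\Sigma_{ss}\right].
\label{ozi}
\end{equation}
Put $2(1+R)\Sigma_{ss}=W(1-\cos\psi)$ with $0\le\psi\le\pi$. Then (\ref{ozi})
becomes $2|\Sigma_{ns}|\le W\sin\psi/\sqrt{1+R}$, and
\begin{equation}
\frac{G}{W\cos\theta}\ge1-\frac{1-\cos\psi+t\sqrt{1+R}\,\sin\psi}{1+R}.
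\end{equation}
Taking the minimum over $\psi$ and using (\ref{main}), we get
\begin{equation}
\alpha\ge F(R)\equiv\cos\theta\left[1-\frac{1+\sqrt{1+t^2(1+R)}}{1+R}\right].
\label{F}
\end{equation}
The function $F$ is increasing, and (\ref{F}) can be solved for $R$:
\begin{equation}
R\le R_{\max}=\frac{2\xi+t^2}{\xi^2}-1,\qquad \xi=1-\frac{\alpha}{\cos\theta}.
\label{Rmax}
\end{equation}
This form needs neither the size nor the sign of the $n\bar n\to K^*K$ amplitude.
It is thus unaffected by any suppression of $s\bar s$ pair creation.

Third, the strange--nonstrange splitting is bounded. Since
$G^2+H^2=W^2-4\det\Sigma$ and $W^2-\epsilon^2=4w_1w_2$, the real part of
(\ref{master}) is
\begin{equation}
(2\delta+b)^2\cos^2\theta=\Delta^2+4w_1w_2-b^2\sin^2\theta-4\det\Sigma .
\end{equation}
From (\ref{ozi}) and (\ref{Rmax}),
$\det\Sigma\ge s_0\Gamma_N\Gamma_{ss}\ge s_0\Gamma_N^2/R_{\max}$. Hence
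\begin{equation}
\delta\le\delta_{\max}(\Gamma_N)=
\frac{\sqrt{\Delta^2+4w_1w_2-b^2\sin^2\theta-4s_0\Gamma_N^2/R_{\max}}}{2\cos\theta}
-\frac b2 .
\label{dmax}
\end{equation}

\section{Decays of the $3\,^1S_0$ $n\bar n$ and $s\bar s$ states in the $^3P_0$ model}

By the standard $^3P_0$ model we mean the model of Refs.~\cite{micu,orsay} as
used in Ref.~\cite{lima}. It has a pair-creation strength $\gamma$, harmonic
oscillator wave functions with a common parameter $\beta$, and quark masses
$m_u=m_d=0.33$ GeV and $m_s=0.55$ GeV, so that $X=0.6$. The usual values are
$\gamma=6.95$ and $\beta=0.40$ GeV. The scalar mesons below 1 GeV are not treated
as $q\bar q$ final states.

We take $\sqrt{s_0}=1.788$ GeV. This is within $10$ MeV of the mean mass for all
the data used below, and it coincides with the $K^*K^*$ threshold. The only open
channel of the $s\bar s$ state is then $K^*K$. The amplitudes of
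Ref.~\cite{lima} reduce to the closed forms in Appendix A, and direct
substitution gives Table~\ref{tab:widths}. The two $K^*K$ amplitudes have
opposite signs, so $\Gamma_{ns}=-45.4$ MeV at the usual parameters.

\begin{table}[hbt]
\centering
\caption{\small Partial widths (MeV) of the unmixed $3\,^1S_0$ states at $1.788$
GeV for $\gamma=6.95$. The last two rows do not depend on $\gamma$.}
\label{tab:widths}
\vspace{0.3cm}
\begin{tabular}{l|cccc}\hline\hline
$\beta$ (GeV)&0.35&0.40&0.45&0.50\\\hline
$n\bar n\to\rho\rho$&115.1&107.6&93.7&79.2\\
$n\bar n\to\omega\omega$&38.2&34.9&29.9&25.1\\
$n\bar n\to a_2(1320)\pi$&91.3&53.6&32.6&20.6\\
$n\bar n\to a_0(1450)\pi$&27.5&29.6&30.1&29.8\\\hline
$\Gamma_N$&272&226&186&155\\\hline
$n\bar n\to K^*K$&63.3&57.8&49.6&41.5\\
$s\bar s\to K^*K$&16.3&35.7&47.1&51.1\\\hline
$R$&16.6&6.32&3.96&3.03\\
$F(R)$&0.76&0.60&0.48&0.39\\\hline\hline
\end{tabular}
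\end{table}

The $3S$ amplitudes have nodes, so a few sample points do not control a range of
$\beta$. We prove in Appendix A that $R$ decreases monotonically between
$\beta=0.30$ and $0.50$ GeV. Consequently
\begin{equation}
R>3.0\qquad\mbox{for all $\gamma$ and all $0.30\le\beta\le0.50$ GeV}.
\label{R3}
\end{equation}
The large value of $R$ is not tied to our choice of $s_0$. At $\beta=0.40$ GeV,
the widths tabulated in Ref.~\cite{lima} give $R=4.4$ and $6.0$ at the two
resonance masses. Those of Ref.~\cite{ldy}, which uses a different creation
vertex, give $4.8$ and $6.0$.

Table~\ref{tab:widths} also shows why an exact treatment is needed. At the usual
parameters the two eigenvalues of $\Sigma$ differ by $0.47$ GeV$^2$, whereas
$\Delta\simeq0.3$ GeV$^2$. The expansion parameter of the real-angle
approximation is therefore larger than one.

\section{The $X(1835)$--$\eta(1760)$ mixing}

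We set $M_{n\bar n}=M_{\pi(1800)}=1810$ MeV, $m_1=1751$ MeV and $\Gamma_1=240$
MeV~\cite{pdg}, and use the three BESIII determinations of the $X(1835)$ in turn.
Sets I and III come from overlapping data samples, so we do not average. The
bounds of section 2 are listed in Table~\ref{tab:data}.

\begin{table}[hbt]
\centering
\caption{\small Central values of the input and the resulting bounds, for
$X=0.6$. Only the last row uses a $^3P_0$ width.}
\label{tab:data}
\vspace{0.3cm}
\begin{tabular}{l|ccc}\hline\hline
&I \cite{bes11}&II \cite{bes15}&III \cite{bes16}\\\hline
$m_2$ (MeV)&1836.5&1844&1825.3\\
$\Gamma_2$ (MeV)&190&192&245.2\\\hline
$\Delta$ (GeV$^2$)&0.307&0.334&0.266\\
$W$ (GeV$^2$)&0.769&0.774&0.868\\
$\epsilon$ (GeV$^2$)&0.071&0.066&$-0.027$\\
$b$ (GeV$^2$)&0.113&0.086&0.154\\\hline
$\alpha$&0.109&0.096&0.076\\
$\Gamma_{ss}^{\min}$ (MeV)&110&113&131\\
$R_{\max}$&1.50&1.46&1.39\\
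$\delta_{\max}(0)$ (GeV$^2$)&0.39&0.41&0.41\\
$\delta_{\max}(226\mbox{ MeV})$ (GeV$^2$)&0.21&0.23&0.25\\\hline\hline
\end{tabular}
\end{table}

The data require $R\lesssim1.5$, while the model gives $R>3$ over the whole range
(\ref{R3}) and $R=6.3$ at the usual $\beta$. Hence no values of $A$, $\delta$ and
$\gamma$ produce the two observed poles. This covers every mixing angle and every
mass of the kaon member. It also covers every $0\le X\le1$. Indeed $\alpha$ grows
and $F(3)$ falls with $X$, and at $X=1$ we still have $\alpha<0.13$ and
$F(3)>0.25$.

To include the experimental errors, we turn (\ref{F}) into a condition on the
ratio of the widths. With $r=w_2/w_1$ it reads
\begin{equation}
(1-r)^2+(b\sin\theta/w_1)^2\ge F(R)^2(1+r)^2 ,
\end{equation}
where $b\sin\theta/w_1\le0.144$ for the three sets. Solving this quadratic
inequality gives
\begin{align}
\Gamma_2/\Gamma_1&\le0.25\quad\mbox{or}\quad\Gamma_2/\Gamma_1\ge3.8
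&&(0.30\le\beta\le0.40\mbox{ GeV}),\label{r1}\\
\Gamma_2/\Gamma_1&\le0.44\quad\mbox{or}\quad\Gamma_2/\Gamma_1\ge2.1
&&(0.30\le\beta\le0.50\mbox{ GeV}).\label{r2}
\end{align}
The nonet thus needs one narrow and one broad isoscalar. The ratio available in
2008 was $0.28\pm0.10$, compatible with (\ref{r1}), which explains the agreement
found in Ref.~\cite{lima}. The ratios for sets I, II and III are $0.79$, $0.80$
and $1.02$. With the errors on the widths added in quadrature,
$\Gamma_2-0.25\,\Gamma_1$ exceeds zero by $3.4$, $2.8$ and $10$ standard
deviations. For $\Gamma_2-0.44\,\Gamma_1$ the figures are $2.1$, $1.8$ and
$6.7$. They do not include any model error. We next examine four ways in which
the conclusion might be avoided.

The first is to add decay modes. The $X(1835)$ is observed in $\eta'\pi\pi$ and
$f_0(980)\eta$, which the standard model omits and Ref.~\cite{yu} estimates. The
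bounds of section 2 hold whatever modes are added. For $\Gamma_N=226$ MeV,
Eq.~(\ref{Rmax}) requires $\Gamma_{ss}\ge150$ MeV, so the added modes must be
more than three times as strong as $s\bar s\to K^*K$. We cannot rule this out.
However, (\ref{dmax}) then gives
\begin{equation}
\delta\le0.25\mbox{ GeV}^2,\qquad M_{s\bar s}-M_{n\bar n}<70\mbox{ MeV}.
\end{equation}
For comparison, $m_\phi^2-m_\omega^2=0.43$ GeV$^2$, $2(m_K^2-m_\pi^2)=0.45$
GeV$^2$ and $m^2_{\eta(1475)}-m^2_{\eta(1295)}=0.50$ GeV$^2$. Added modes can
therefore save the nonet only with an unusually small $SU(3)$ breaking. We have
not evaluated $R$ with a separate radius for each meson, as used in
Ref.~\cite{yu}. Such a calculation is not covered by (\ref{R3}), but it too must
satisfy (\ref{ssmin}), (\ref{Rmax}) and (\ref{dmax}).

The second is to give up $M_{n\bar n}=M_{\pi(1800)}$. At $\beta=0.40$ GeV,
Eq.~(\ref{F}) requires $|b|\sin\theta\ge\sqrt{F^2W^2-\epsilon^2}$. For all three
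sets this means
\begin{equation}
M_{n\bar n}<1.63\mbox{ GeV}\qquad\mbox{or}\qquad M_{n\bar n}>1.95\mbox{ GeV}.
\end{equation}
With $M_{n\bar n}$ free the problem can be solved completely. The trace
(\ref{trace}) fixes $\gamma$, and hence $G$ and $H$. The real and imaginary parts
of (\ref{master}) then define a circle and a straight line in the plane of
$(2\delta+b)\cos\theta$ and $b\sin\theta$. For set I we have $\gamma=8.1$,
$G=0.464$ GeV$^2$ and $H=-0.435$ GeV$^2$, and the two intersections are
\begin{align}
M_{n\bar n}&=1.96\mbox{ GeV},&\delta&=-0.35\mbox{ GeV}^2,&A&=-0.38\mbox{ GeV}^2,\\
M_{n\bar n}&=1.59\mbox{ GeV},&\delta&=+0.44\mbox{ GeV}^2,&A&=+0.40\mbox{ GeV}^2.
\label{sol}
\end{align}
An unconstrained mixing can thus fit both widths, in line with Ref.~\cite{ldy},
but the mass matrix it requires does not belong to the $\pi(1800)$. Only
(\ref{sol}) has $M_{s\bar s}>M_{n\bar n}$, and its $\delta$, which was not an
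input, has the usual size. We do not offer $1.59$ GeV as a mass prediction,
since it is sensitive to the assumption of a constant $\Sigma$.

The third is the energy dependence of the widths. Between the two masses, the
widths of Ref.~\cite{lima} give average slopes $d\Sigma_{ij}/ds$ of $0.66$,
$0.07$ and $0.03$ for the $nn$, $ns$ and $ss$ elements. We keep the dominant one,
$\kappa=d\Sigma_{nn}/ds$, and solve for the poles with a linear
$\Sigma_{nn}(s)$. In Appendix B we show that for $\delta\ge0$ and any $A$,
\begin{equation}
\left|\frac W2-\Sigma_{ss}\right|\le
\left[\frac{\epsilon^2}{4}+\frac{\Sigma_{ns}^2+t^2p_*^2}{\sqrt{1+\kappa^2}}\right]^{1/2},
\label{slope}
\end{equation}
where
\begin{equation}
p_*=\max\left\{\tfrac12(\Delta+b),\;
\left[\kappa(W-\Sigma_{ss})-b\right]\cos^2\theta\right\}.
\end{equation}
At the usual parameters and the central values of all three sets, the left side
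of (\ref{slope}) is at least $0.32$ GeV$^2$ and the right side at most $0.15$
GeV$^2$. At $\beta=0.40$ GeV and any $\gamma\le9$, they are at least $0.27$
GeV$^2$ and at most $0.24$ GeV$^2$. The conflict therefore survives the leading
energy dependence, though with a small margin at the largest $\gamma$. This check
does not cover rapid threshold effects such as that of the $p\bar p$ channel.

The fourth is to change the experimental input. The resonance parameters come
from separate Breit--Wigner fits, which we have identified with the poles. BESIII
also sees a structure at $1832.5$ MeV with a width of about $81$ MeV in
$J/\psi\to\gamma3(\pi^+\pi^-)$~\cite{bes24}, which the PDG lists under the
$X(1835)$~\cite{pdg}. It gives $\Gamma_2/\Gamma_1\simeq0.34$, so (\ref{r2}) does
not exclude it as the partner of the $\eta(1760)$. Nor does (\ref{r2}) exclude a
narrow $\eta(1760)$, such as that of the two-resonance fit in Ref.~\cite{belle}.

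\section{Summary and conclusion}

We have treated the $\eta(1760)$ and $X(1835)$ as the two poles of one complex
mass matrix. For a constant decay matrix, the poles and the isovector mass
constrain the decays of the unmixed states through the inequality (\ref{main}).
It holds for any mixing and any decay model, and it applies equally to other
nonets with overlapping isoscalars.

If the $\eta(1760)$ and the broad $X(1835)$ are the partners of the $\pi(1800)$,
their central parameters require a $3\,^1S_0$ $s\bar s$ width of at least $110$
MeV and $R\lesssim1.5$. The standard $^3P_0$ model gives $R>3$ for all $\gamma$
and $0.30\le\beta\le0.50$ GeV. The model that first supported this nonet is
therefore incompatible with it for every mixing. Adding decay modes to the
standard nonstrange widths helps only if the strange--nonstrange splitting is at
most about half of its usual size.

These results do not exclude a $q\bar q$ nature for either state separately. The
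most direct experimental check is a joint two-pole analysis of the $0^{-+}$ wave
in $J/\psi\to\gamma\omega\omega$, $\gamma\pi\pi\eta'$ and $\gamma K^*K$. If the
nonet and the standard decay model are both correct, the two pole widths should
differ by more than a factor of two.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A: The $^3P_0$ widths and their dependence on $\beta$}

We start from the amplitudes (A.1)--(A.4) and the flavor factors of
Ref.~\cite{lima}. The equal-mass amplitudes were given earlier in
Ref.~\cite{barnes}. Let $m$ be the mass of the initial quarks, $m_3$ that of the
created quarks, and $P$ the decay momentum. Put $y=m/(m+m_3)$ and
$x=P^2/\beta^2$. The width of a state of mass $M$ into $BC$ is then
\begin{equation}
\Gamma=\frac{\gamma^2}{5\cdot3^{14}\sqrt\pi}\,\frac{E_BE_C}{M}\,\Phi(x).
\end{equation}
For two $S$-wave mesons in the final state,
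\begin{align}
\Phi&=c\,x^{3/2}Q_y(x)^2e^{-2y^2x/3},\\
Q_y(x)&=45(9+10y)-48y^2(15-2y)x+64y^4(3-2y)x^2 .
\end{align}
Here $(c,y)=(1,\frac12)$ for $\rho\rho$, $(\frac13,\frac12)$ for $\omega\omega$,
$(\frac13,\frac38)$ for $n\bar n\to K^*K$ and $(\frac23,\frac58)$ for
$s\bar s\to K^*K$. For the other two channels,
\begin{align}
\Phi_{a_2\pi}&=\tfrac{4}{27}\,x^{5/2}(1323-180x+4x^2)^2e^{-x/6},\\
\Phi_{a_0\pi}&=303750\,x^{1/2}U(x)^2e^{-x/6},\qquad
U=1-\tfrac35x+\tfrac{16}{225}x^2-\tfrac{4}{2025}x^3 .
\end{align}
We use the masses $138$, $495.7$, $775.5$, $782.65$, $894$, $1318.3$ and $1474$
MeV for the $\pi$, $K$, $\rho$, $\omega$, $K^*$, $a_2$ and $a_0$. At $M=1.744$
GeV these formulas reproduce the $\eta(1760)$ column of Table 1 of
Ref.~\cite{lima} to within $1\%$.

Now fix $M=1.788$ GeV and put $u=1/\beta^2$ in GeV$^{-2}$, so that
$4\le u\le11.12$. Apart from $a_0\pi$, each width entering $R$ is a constant
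times $u^\nu(u_1-u)^2(u_2-u)^2e^{-du}$, with the parameters of
Table~\ref{tab:kin}. Its logarithmic derivative is
\begin{equation}
L=\frac\nu u-\frac{2}{u_1-u}-\frac{2}{u_2-u}-d .
\end{equation}

\begin{table}[hbt]
\centering
\caption{\small Kinematic factors at $M=1.788$ GeV, in GeV units.}
\label{tab:kin}
\vspace{0.3cm}
\begin{tabular}{l|cc|cccc}\hline\hline
Mode&$P^2$&$E_BE_C/M$&$\nu$&$u_1$&$u_2$&$d$\\\hline
$s\bar s\to K^*K$&0.3007&0.4336&$3/2$&11.48&38.7&0.078\\
$\rho\rho$&0.1978&0.4470&$3/2$&24.7&81.4&0.033\\
$\omega\omega$&0.1867&0.4470&$3/2$&26.2&86.3&0.031\\
$a_2(1320)\pi$&0.1518&0.3178&$5/2$&61.0&235&0.025\\
$a_0(1450)\pi$&0.0661&0.2441&$1/2$&&&0.011\\\hline\hline
\end{tabular}
\end{table}

All the nodes lie above the range of $u$. Compared with $s\bar s\to K^*K$, the
modes $\rho\rho$, $\omega\omega$ and $a_2\pi$ have larger $u_1$ and $u_2$, a
smaller $d$ and a $\nu$ at least as large. Hence $L>L_{ss}$ for each of them.

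For $a_0\pi$ we have $x<0.74$, where $U\ge1-\frac35x>0$ and $U'\ge-\frac35$. This
gives $L_{a_0\pi}\ge1/(2u)-2/(25.2-u)-0.011$, so that
\begin{equation}
L_{a_0\pi}-L_{ss}\ge-\frac1u+\left[\frac{2}{11.48-u}-\frac{2}{25.2-u}\right]
+\frac{2}{38.7-u}+0.067 .
\end{equation}
The first three terms on the right increase with $u$, and the whole right side
exceeds $0.04$ at $u=4$. Thus all four contributions to $R$ increase with $u$.
The minimum of $R$ is its value $3.03$ at $\beta=0.50$ GeV, which proves
(\ref{R3}).

\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B: The bound for an energy-dependent width}

Let $\sigma=s-(m_1^2+m_2^2)/2$, and replace $\Sigma_{nn}$ by
$\Sigma_{nn}+\kappa\sigma$ with $\kappa\ge0$. We use the abbreviations
\begin{equation}
p=2A,\quad \mu=\frac b2+\delta+t^2p,\quad Y=\frac W2-\Sigma_{ss},\quad
\Lambda=\sqrt{1+\kappa^2}.
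\end{equation}
Besides $\delta\ge0$, we assume $\Sigma_{ss}\le W$, $t\le1$ and
$t^2(\Delta+b)\le\Delta$, all of which hold in our application. The poles lie at
$\sigma_{1,2}=\mp(\Delta+i\epsilon)/2-iW/2$. Therefore, identically in $\sigma$,
\begin{multline}
\left[\frac b2+p-i\Sigma_{nn}-(1+i\kappa)\sigma\right]
\left[\mu-i\Sigma_{ss}-\sigma\right]-(tp-i\Sigma_{ns})^2\\
=(1+i\kappa)(\sigma-\sigma_1)(\sigma-\sigma_2).
\label{det}
\end{multline}
The real part of the coefficient of $\sigma$ gives
\begin{equation}
p+\mu=\kappa(W-\Sigma_{ss})-b/2 .
\label{lin}
\end{equation}
Next we set $\sigma=\mu-i\Sigma_{ss}$ in (\ref{det}) and take the modulus:
\begin{equation}
t^2p^2+\Sigma_{ns}^2=\Lambda
\left|\mu+\frac\Delta2+i\left(Y+\frac\epsilon2\right)\right|
\left|\mu-\frac\Delta2+i\left(Y-\frac\epsilon2\right)\right| .
\end{equation}
By the Cauchy--Schwarz inequality, the product of the two moduli is at least
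$|\mu^2-\Delta^2/4|+|Y^2-\epsilon^2/4|$. Since $\Lambda\ge1$,
\begin{equation}
\Lambda\left(Y^2-\frac{\epsilon^2}{4}\right)\le\Sigma_{ns}^2+E,\qquad
E=t^2p^2-\left|\mu^2-\frac{\Delta^2}{4}\right| .
\end{equation}
It remains to show that $E\le t^2p_*^2$.

If $p\ge0$, then (\ref{lin}) and $\delta\ge0$ give
$(1+t^2)p\le\kappa(W-\Sigma_{ss})-b$, so $p\le p_*$. If $p<0$, then (\ref{lin})
gives $|p|\le\mu+b/2$. For $\mu\le\Delta/2$ this implies $|p|\le p_*$. For
$\mu>\Delta/2$ it implies $E\le t^2(\mu+b/2)^2-\mu^2+\Delta^2/4$. Under our
assumptions this expression decreases with $\mu$, so it is at most its value
$t^2(\Delta+b)^2/4$ at $\mu=\Delta/2$. This proves (\ref{slope}).

At $\beta=0.40$ GeV, with $\lambda=(\gamma/6.95)^2$, we have
$\Sigma_{ss}=0.0638\lambda$ GeV$^2$, $\Sigma_{ns}=-0.0812\lambda$ GeV$^2$ and
$\kappa=0.66\lambda$. Consider $\gamma\le9$, or $\lambda\le1.68$. The quantity
$Y$ decreases with $\lambda$, and at $\gamma=9$ it equals $0.278$, $0.280$ and
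$0.327$ GeV$^2$ for sets I, II and III.

When $p_*=(\Delta+b)/2=0.210$ GeV$^2$, the right side of (\ref{slope}) is below
$0.17$ GeV$^2$. On the other branch of $p_*$ it increases with $\lambda$. To see
this, note that $d\ln\Lambda/d\ln\lambda<1$ and
$d\ln\Sigma_{ns}^2/d\ln\lambda=2$, while $b>0$ and $W>3\Sigma_{ss}$ give
\begin{equation}
\frac{d\ln p_*^2}{d\ln\lambda}\ge\frac{2(W-2\Sigma_{ss})}{W-\Sigma_{ss}}>1 .
\end{equation}
The right side is therefore largest at $\gamma=9$, where it equals $0.217$,
$0.225$ and $0.232$ GeV$^2$. Hence (\ref{slope}) is violated for all
$\gamma\le9$.

\end{document}
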